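# Shimura's conjecture on period symbols over function fields: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownawell, Chang, Papanikolas and Wei determined all algebraic relations among the period symbols of a CM function field. We give a short, self-contained proof. Each period symbol is an infinite product of Frobenius twists of a single function on a curve. Such products are values of Mahler functions, and their algebraic independence follows from a count of zeros and one auxiliary polynomial.

## 1. Introduction

### 1.1. Notation

Let $k=\mathbb F_q(\theta)$, let $\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/\theta))$, and let $\bar k$ be the algebraic closure of $k$ in $\mathbb C_\infty$. Write $x\sim y$ if $x/y\in\bar k^\times$. Roots are unique in $\mathbb C_\infty^\times/\bar k^\times$. The Carlitz period satisfies
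$$\tilde\pi\sim\prod_{i\ge1}(1-\theta^{1-q^i})^{-1}.$$

Let $K$ be a separable extension of $F=\mathbb F_q(t)$ of finite degree $n$. Let $X$ be the base change from $\mathbb F_q$ to $\bar k$ of the smooth projective curve of $K$, and let $U\subset X$ be the part where $t\neq\infty$. The ring of rational functions on $X$ is $\mathbf K=\bar k(t)\otimes_FK$.

The *twist* $f\mapsto f^{(i)}$ fixes $K$ and raises elements of $\bar k$ to the power $q^i$. It acts compatibly on points and divisors, and it permutes the components of $X$ transitively. Each point $x$ has a *reduction* $\bar x\in X(\bar{\mathbb F}_q)\subset X(\bar k)$ with respect to the absolute value of $\mathbb C_\infty$. Reduction extends to divisors, commutes with twisting and preserves components.

Let $J=J_K$ be the set of the $n$ points above $t=\theta$. We identify them with the $\mathbb F_q$-embeddings $K\to\bar k$ sending $t$ to $\theta$. They reduce to points at infinity. A *type* is an element $\Phi=\sum\Phi(\xi)\,\xi$ of $\mathbb Z[J]$. Put $\mathbf 1=\sum_{\xi\in J}\xi$.

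### 1.2. Period symbols

We recall the definitions of [BCPW]. A *shtuka function of type* $\Phi$ is an $h\in\mathbf K^\times$ such that, for some divisor $D$,
$$\operatorname{div}h=D-D^{(-1)}+\Phi-\bar\Phi. \tag{1}$$
For effective $\Phi$, put
$$M=\{f\in\mathbf K:\operatorname{div}f\ge D\text{ on }U\},\qquad \sigma f=hf^{(-1)}.$$

In the notation of [BCPW], $D=W^{(1)}$ when $X$ is connected. When $X$ has components $X_0,\dots,X_{\ell-1}$, the module in their Appendix B is obtained from the shtuka function $(h,1,\dots,1)$ and the divisor given by
$$D|_{X_i}=W^{(\ell-i)}-\sum_{j=1}^i\big((\Phi-\bar\Phi)|_{X_j}\big)^{(j-i)}.$$
So (1) covers both of their cases.

Let $\mathbb T$ be the ring of power series over $\mathbb C_\infty$ converging on $|t|\le1$, and let $\sigma$ act diagonally on $\mathbb T\otimes_{\bar k[t]}M$. For $\xi\in J$, choose a nonzero linear form $\omega_\xi:M\to\bar k$ with $\omega_\xi(fx)=f(\xi)\omega_\xi(x)$ for all $f$ regular on $U$. Extend it by $\omega_\xi(f\otimes x)=f(\theta)\omega_\xi(x)$ for $f$ that continue to $t=\theta$. The *period symbol* is
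$$p_K(\xi,\Phi)=\omega_\xi(\gamma)\bmod\bar k^\times,\qquad 0\ne\gamma\in(\mathbb T\otimes M)^\sigma. \tag{2}$$
We reprove below that it is well defined and additive in $\Phi$.

Let $K^+$ be the largest subextension of $K/F$ in which $\infty$ splits completely. The field $K$ is *CM* if each infinite place of $K^+$ has exactly one extension to $K$. Put $d=[K^+:F]$ and $m=[K:K^+]$. Restriction to $K^+$ partitions $J$ into $d$ *fibres* of size $m$.

For CM fields, [BCPW] use (2) for the *generalized CM types*: the nonzero effective types with the same degree on every fibre. They extend it additively to differences of such types, and then define
$$p_K(\xi,\xi_0)=\tilde\pi^{1/n}\,p_K(\xi,\Phi_{\xi_0})^{1/m},\qquad \Phi_{\xi_0}=m\xi_0-(\text{sum of the fibre of }\xi_0). \tag{3}$$
The symbol $p_K(\xi,\xi_0)$ always has this meaning.

**Theorem 1** ([BCPW, Theorems 1.3.3 and 6.1.3]). *Let $K$ be a CM field and $\xi_0\in J$. The Legendre relations*
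$$\prod_{\xi|_{K^+}=\xi^+}p_K(\xi,\xi_0)\sim\tilde\pi^{1/d}\qquad(\xi^+\in J_{K^+})$$
*hold and generate all algebraic relations among the $p_K(\xi,\xi_0)$. In particular,*
$$\operatorname{tr.deg}_{\bar k}\bar k\big(p_K(\xi,\xi_0):\xi\in J\big)=1+n-d=1+\frac{m-1}{m}\,n.$$

### 1.3. Previous work and what is new

The only earlier proof I know is that of [BCPW]. It rests on three substantial inputs:

- Anderson's theory of Hilbert–Blumenthal $t$-modules [An], to show that $\gamma$ exists.
- Papanikolas's theorem [Pa] that the transcendence degree is the dimension of a motivic Galois group. This depends in turn on the criterion of [ABP].
- Hodge–Pink theory [HJ], to bound that dimension from below.

We use none of these, no result of [BCPW], and no other transcendence theorem. We need only basic facts about curves, such as Riemann–Roch, and Lang's theorem.

**Lang's theorem** [La]. *For a connected algebraic group $G$ over $\mathbb F_q$, the map $g\mapsto g^{-1}g^{(1)}$ is surjective on $G(\bar k)$.* For $G=\mathrm{GL}_r$ it follows that a bijective $q^{-1}$-semilinear self-map of a nonzero finite-dimensional $\bar k$-vector space has a nonzero fixed vector.

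We deduce Theorem 1 from the following statement, which needs no CM hypothesis.

**Theorem 2.** *Let $K/F$ be finite and separable. Every type $\Phi$ has a shtuka function $h$ that is normalized in the sense of §2. For large $i_0$, the class*
$$P(\xi,\Phi)=\prod_{i\ge i_0}h^{(i)}(\xi)^{-1}\in\mathbb C_\infty^\times/\bar k^\times$$
*depends only on $\xi$ and $\Phi$, and is additive in $\Phi$. Moreover:*

*(a) For effective $\Phi$, the period (2) equals $P(\xi,\Phi)$.*

*(b) If $\Phi_1,\dots,\Phi_r$ are linearly independent, then for each $\xi$ the numbers $P(\xi,\Phi_1),\dots,P(\xi,\Phi_r)$ are algebraically independent over $\bar k$.*

*(c) The transcendence degree of $\bar k(P(\xi,\Phi):\xi\in J)$ over $\bar k$ is the rank of the group generated by the $\operatorname{Gal}(k^{\rm sep}/k)$-conjugates of $\Phi$.*

For generalized CM types, [BCPW] prove the inequality $\ge$ in (c). The new contributions here are the product formula for arbitrary $K$ and $\Phi$, an approach that [BCPW, §1.2] set aside because of convergence difficulties, and the direct proof of (b).

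Several ideas are borrowed.

- Products of twisted shtuka functions occur for cyclotomic fields in [Si, ABP], and for rank one Drinfeld modules in [GP, ANT, HYY].
- Denis [De] discovered that periods in characteristic $p$ can be values of Mahler functions. Deforming an algebraic number by expanding it in a uniformizer is an idea of Adam and Denis, which Estienne [Es] uses for Carlitz logarithms.
- Lemma 6 and the shortest-relation argument in §4 follow the method of Mahler and Kubota [Ku]; see also [AF]. General theorems on Mahler functions in characteristic $p$ are in [Fe, Es], but we do not need them.

## 2. Period symbols are infinite products

Let $\|\cdot\|$ be the Gauss norm on $\bar k(t)$. Extend it to $\mathbf K$ by taking the maximum over the coordinates in an $F$-basis of $K$. Nonzero elements of $F$ have norm $1$, so this norm is independent of the basis and submultiplicative. It satisfies $\|f^{(1)}\|=\|f\|^q$, and its residue ring is $\bar{\mathbb F}_q(t)\otimes_FK\subset\mathbf K$.

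Call $f$ *normalized* if $\|f-1\|<1$. Equivalently, the matrix of multiplication by $f$ reduces to the identity. Normalized functions therefore form a group. They remain normalized under twists, $F$-embeddings of $K$, and norms to subextensions.

**Lemma 3.**

*(a) Every $f\in\mathbf K^\times$ factors as $f_0f_1$ with $f_1$ normalized and $\operatorname{div}f_0=\overline{\operatorname{div}f}$. If $f$ is normalized, then $\overline{\operatorname{div}f}=0$.*

*(b) If $\operatorname{div}g=D-D^{(-1)}$, then $g=f/f^{(-1)}$ for some $f\in\mathbf K^\times$. If $g$ is normalized, $f$ can be chosen normalized.*

*Proof.* (a) This is the classical reduction of divisors. Choose a finite extension of $k$ over which $f$, its zeros and poles, and the components of $X$ are defined. Over its valuation ring, our curve is smooth and each component has irreducible special fibre.

Divide $f$ by a locally constant function $c$ to make it a unit at the generic points of the special fibre. If $f$ is normalized, take $c=1$. The divisor of $f/c$ is then a sum of sections. Restricting to the special fibre shows that the residue $\bar f$ of $f/c$ has divisor $\overline{\operatorname{div}f}$. Take $f_0=c\bar f$.

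(b) Let $Z$ be a large multiple of the polar divisor of $t$. By Riemann–Roch, the space $\{f:\operatorname{div}f\ge D-Z\}$ is nonzero and finite-dimensional. Since $Z^{(1)}=Z$, the map $f\mapsto gf^{(-1)}$ is a semilinear bijection of this space. Lang's theorem gives a fixed $f\neq0$. It is nonzero on every component, because twisting permutes the components transitively.

If $g$ is normalized, then $\|f\|=\|f^{(-1)}\|$, so $\|f\|=1$. The residue of $f$ is twist-invariant, so it is an element $\alpha\in K^\times$. Replace $f$ by $f/\alpha$. ∎

**Convergence.** Let $\|\cdot\|_\theta$ be the Gauss norm of radius $|\theta|$, so that $\|\sum a_jt^j\|_\theta=\max|a_j\theta^j|$. If $g\in\bar k(t)$ and $\|g\|<1$, then
$$g^{(i)}(\theta)\to0\quad\text{and}\quad\|g^{(i)}\|_\theta\to0\qquad(i\to\infty). \tag{4}$$
To see this, write $g=a/(b_0+b_1)$ with $0\ne b_0\in\bar{\mathbb F}_q[t]$ and with polynomials $a,b_1$ of norm less than $1$. The coefficients of $a^{(i)}$ and $b_1^{(i)}$ tend to $0$, whereas $|b_0^{(i)}(\theta)|=\|b_0^{(i)}\|_\theta\ge1$.

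Hence $f^{(i)}(\xi)\to1$ for normalized $f$. For large $i_0$, the class
$$\Pi_\xi(f)=\prod_{i\ge i_0}f^{(i)}(\xi)^{-1}\in\mathbb C_\infty^\times/\bar k^\times$$
is therefore defined, independent of $i_0$, and multiplicative in $f$. By telescoping, $\Pi_\xi(f/f^{(-1)})=1$.

**Construction of $P$.** The divisor classes of degree zero on each component of $X$ are the $\bar k$-points of an abelian variety over $\mathbb F_q$. Applying Lang's theorem to the class of $\Phi-\bar\Phi$ gives a shtuka function $h$ of type $\Phi$.

Given any such $h$, factor it as $h_0h_1$ by Lemma 3(a). Reducing (1) gives $\operatorname{div}h_0=\bar D-\bar D^{(-1)}$, so $h_0=f/f^{(-1)}$ by Lemma 3(b). The substitution
$$(h,D)\longmapsto\big(hf^{(-1)}/f,\ D-\operatorname{div}f\big) \tag{5}$$
preserves (1) and makes $h$ normalized.

By Lemma 3(b) again, two normalized shtuka functions of the same type have quotient $f/f^{(-1)}$ with $f$ normalized. So $P(\xi,\Phi)=\Pi_\xi(h)$ is well defined. It is additive because multiplying shtuka functions adds their types.

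**Lemma 4.**

*(a) Let $s:K\to E$ be an $F$-embedding into a finite separable extension of $F$. For $\eta\in J_E$ put $(s^*\Phi)(\eta)=\Phi(\eta\circ s)$. Then $P(\eta\circ s,\Phi)=P(\eta,s^*\Phi)$.*

*(b) Let $F\subset K'\subset K$, let $\xi'\in J_{K'}$, and let $\Phi'$ be the push-forward of $\Phi$ to $\mathbb Z[J_{K'}]$. Then $\prod_{\xi|_{K'}=\xi'}P(\xi,\Phi)=P(\xi',\Phi')$.*

*(c) $P(\xi,\mathbf 1)\sim\tilde\pi$.*

*Proof.* Let $h$ be a normalized shtuka function of type $\Phi$. All the coverings involved are unramified above $t=\theta$.

(a) Pulling back (1) gives $\operatorname{div}s(h)=D'-D'^{(-1)}+s^*\Phi-Z$, with $Z$ supported at infinity. Subtract the reduction of this divisor, which is zero by Lemma 3(a). This shows that $s(h)$ satisfies (1) with type $s^*\Phi$ and divisor $D'-\overline{D'}$. Finally, $s(h)^{(i)}(\eta)=h^{(i)}(\eta\circ s)$.

(b) Pushing (1) forward shows that the norm $h'$ of $h$ is a normalized shtuka function of type $\Phi'$. For large $i$ we have $h'^{(i)}(\xi')=\prod_{\xi|_{K'}=\xi'}h^{(i)}(\xi)$.

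(c) By (a) we may assume $K=F$. Take $h=1-t/\theta$. ∎

The next proposition is Theorem 2(a).

**Proposition 5.** *Let $\Phi$ be effective and let $(h,D)$ satisfy (1). Then $(\mathbb T\otimes M)^\sigma\ne0$, and each of its nonzero elements $\gamma$ satisfies $\omega_\xi(\gamma)\sim P(\xi,\Phi)$.*

*Proof.* The substitution (5) replaces $M$ by the isomorphic module $f^{-1}M$, so we may assume that $h$ is normalized.

We may also assume $1\in M$. Indeed, take a nonzero $a\in M\cap\bar k[t]$. Multiply it by a constant and by an element of $\bar{\mathbb F}_q[t]$ so that it has norm $1$ and residue in $\mathbb F_q[t]$. Then $a^{(-1)}/a$ is normalized, and we apply (5) with $f=a$. Now $D\le0$ on $U$.

Put $\gamma_N=(h^{(1)}\cdots h^{(N)})^{-1}$. Then $\sigma\gamma_N=\gamma_{N-1}$, and on $U$ we have
$$\operatorname{div}\gamma_N=D-D^{(N)}-\Phi^{(1)}-\dots-\Phi^{(N)}. \tag{6}$$
So the coordinates of $\gamma_N$ in a $\bar k[t]$-basis of $M$ have poles only at the points $\theta^{q^i}$ with $i\ge1$. They lie in the Banach algebra of power series converging on $|t|\le|\theta|$, whose norm is $\|\cdot\|_\theta$.

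By (4), the matrices of multiplication by $1/h^{(i)}$ tend to the identity in this ultrametric norm. Hence $\gamma_N$ converges on that disc to an element $\gamma$, and $\sigma\gamma=\gamma$.

For large $N$, the point $\xi$ is outside the support of $D^{(N)}$. By (6), $\gamma_N$ then generates $M$ at $\xi$, so $\omega_\xi(\gamma_N)\in\bar k^\times$. Also $\omega_\xi(\gamma_{N+1})=\omega_\xi(\gamma_N)/h^{(N+1)}(\xi)$. Passing to the limit gives $\omega_\xi(\gamma)\sim P(\xi,\Phi)$.

Now let $\gamma'$ be any nonzero invariant. Since $\|\gamma-1\|<1$, the element $\gamma$ is a unit of $\operatorname{Frac}(\mathbb T)\otimes_FK$, and $\gamma'/\gamma$ is twist-invariant. A nonzero twist-invariant element of $\operatorname{Frac}\mathbb T$ has norm $1$ and residue in $F$. It equals its residue, since the difference is invariant and has norm less than $1$. Thus $\gamma'=\alpha\gamma$ with $\alpha\in K^\times$, and $\omega_\xi(\gamma')=\xi(\alpha)\,\omega_\xi(\gamma)$. ∎

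## 3. A criterion for algebraic independence

Let $L\subset\bar k$ be a finite extension of $k$, and let $z\in L$ be a uniformizer for $|\cdot|$. The *height* $\operatorname{ht}(x)$ of $x\in L$ is the degree of its polar divisor. It is subadditive under sums and products. Since principal divisors have degree zero,
$$\operatorname{ht}(1/x)=\operatorname{ht}(x)\quad\text{and}\quad|x|\ge|z|^{\operatorname{ht}(x)}\qquad(x\ne0). \tag{7}$$
If $R$ is a polynomial over $L$ of degree at most $B$ in each variable, then bounding poles place by place gives
$$\operatorname{ht}R(x_0,\dots,x_r)\le B\sum_j\operatorname{ht}(x_j)+O_R(1). \tag{8}$$

**Lemma 6.** *Let $Q\ge2$ be an integer and put $u_N=z^{Q^N}$. Let $G_1,\dots,G_r\in L[[u]]$ converge near $0$ and be algebraically independent over $\mathbb C_\infty(u)$. Let $P_1,\dots,P_r\in\mathbb C_\infty^\times$. Suppose that for all large $N$, each $P_jG_j(u_N)$ lies in $L$ and has height $O(Q^N)$. Then $P_1,\dots,P_r$ are algebraically independent over $\bar k$.*

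*Proof.* Fix an integer $c$ such that $\operatorname{ht}(u_N)+\sum_j\operatorname{ht}(P_jG_j(u_N))\le cQ^N$ for large $N$.

Suppose the $P_j$ are dependent. They then satisfy a nonzero polynomial over $L$, of total degree $\delta$, say. For an integer $B>\delta$, let $V$ be the $L$-span of the monomials $P_1^{\nu_1}\cdots P_r^{\nu_r}$ with $0\le\nu_j<B$. Multiplying the relation by monomials gives
$$\dim_LV\le B^r-(B-\delta)^r\le r\delta B^{r-1}.$$

For $R\in L[Y_0,\dots,Y_r]$ of degree less than $B$ in each variable, put
$$\varphi(u)=R\big(u,P_1G_1(u),\dots,P_rG_r(u)\big).$$
Every Taylor coefficient of $\varphi$ lies in $V$ and depends $L$-linearly on $R$. So the condition $\operatorname{ord}_{u=0}\varphi\ge cB+1$ imposes at most $(cB+1)\,r\delta B^{r-1}$ linear equations on the $B^{r+1}$ coefficients of $R$. Fix $B$ so large that there is a solution $R\ne0$.

The independence of the $G_j$ gives $\varphi\ne0$. Hence, for large $N$,
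$$0<|\varphi(u_N)|\le C_1|z|^{(cB+1)Q^N}.$$
But $\varphi(u_N)\in L$, so (7) and (8) give
$$|\varphi(u_N)|\ge C_2|z|^{cBQ^N}.$$
Here $C_1,C_2>0$ do not depend on $N$. Since $|z|<1$, this is impossible for large $N$. ∎

## 4. Proof of Theorem 2(b)

Fix $\xi$, and let $h_j$ be a normalized shtuka function of type $\Phi_j$. Choose a finite extension $L/k$ containing $\xi(K)$ such that all the $h_j$ lie in $K_L=L(t)\otimes_FK$. After adjoining constants, we may assume that $L$ contains its residue field $\mathbb F_Q$ for $|\cdot|$, where $Q=q^e$. Choose a uniformizer $z\in L$, so that $L\subset\mathbb F_Q((z))$, and put $u_N=z^{Q^N}$.

The constant field of $K$ embeds in $\mathbb F_Q$. So the $e$-th twist preserves each component of $X$, and $K_L$ is the product of the function fields over $L$ of these components.

**Step 1: replace $z$ by a variable.** Put $L_0=\mathbb F_Q\cdot\xi(K)\subset L$. Define a ring homomorphism $f\mapsto\hat f$ from $L\otimes_{\mathbb F_q}K$ to $L_0((u))$ by
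$$\sum a_iz^i\longmapsto\sum a_iu^i\quad\text{on }L\ \ (a_i\in\mathbb F_Q),\qquad\qquad\alpha\longmapsto\xi(\alpha)\quad\text{on }K.$$
If $b\in L[t]$ has norm $|z|^v$, then $\hat b$ has order exactly $v$ in $u$, because $\theta$ is transcendental over $\mathbb F_Q$. So the homomorphism extends to $K_L$ and sends normalized functions into $1+uL_0[[u]]$.

Every $f\in K_L$ has the following properties.

1. $\widehat{f^{(e)}}(u)=\hat f(u^Q)$.
2. The series $\hat f$ converges on a punctured disc about $0$. For large $N$, we have $\hat f(u_N)=f^{(eN)}(\xi)$, and this is an element of $L$ of height $O(Q^N)$.

Both are clear for $f\in L$, where $\hat f(u_N)=f^{Q^N}$, and for $f\in K$, where $\hat f$ is constant. Both are preserved by sums, products, and division by nonzero elements of $L[t]$.

Now put
$$H_j=h_jh_j^{(1)}\cdots h_j^{(e-1)},\qquad G_j(u)=\prod_{N\ge0}\hat H_j(u^{Q^N})\in1+uL_0[[u]].$$
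The product converges uniformly near $0$, and
$$G_j(u)=\hat H_j(u)\,G_j(u^Q). \tag{9}$$
Fix a large $N_0$. By property 2, the number $P_j=1/G_j(u_{N_0})$ represents $P(\xi,\Phi_j)$. For $N\ge N_0$, the number
$$P_jG_j(u_N)=\prod_{N_0\le i<N}\hat H_j(u_i)^{-1}$$
lies in $L$ and has height $\sum_{i<N}O(Q^i)=O(Q^N)$. By Lemma 6, it remains to prove that the $G_j$ are algebraically independent over $\mathbb C_\infty(u)$.

**Step 2: reduce to a monomial.** Let $\mathcal F\subset L_0((u))$ be the image of $K_L$. Since $K_L$ is a finite product of fields, $\mathcal F$ is a field, and the map $K_L\to\mathcal F$ is identified with restriction to one component $X_0$ of $X$. The field $\mathcal F$ contains $L_0(u)$ and is stable under $u\mapsto u^Q$.

Series with coefficients in $L_0$ that are linearly dependent over $\mathbb C_\infty$ are linearly dependent over $L_0$. So if the $G_j$ are algebraically dependent over $\mathbb C_\infty(u)$, they are algebraically dependent over $L_0(u)$, and hence over $\mathcal F$.

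Assume this is so. Using multi-indices $\nu\in\mathbb Z^r$, take a nontrivial relation $\sum c_\nu G^\nu=0$ over $\mathcal F$ with as few terms as possible. Divide by one of its terms, so that one term equals $1$.

Substitute $u^Q$ for $u$ and subtract. By (9), the result is a relation over $\mathcal F$ with fewer terms, so it is trivial. Thus each term $c_\nu G^\nu$ is invariant under $u\mapsto u^Q$, and is therefore a constant in $L_0$. The relation has at least two terms, so $G^\nu\in\mathcal F$ for some $\nu\ne0$.

**Step 3: count zeros along a Frobenius orbit.** Write $G^\nu=\hat f$ with $f\in K_L$. Put $h=\prod h_j^{\nu_j}$, which is a shtuka function of type $\Phi=\sum\nu_j\Phi_j$. By (9) and property 1,
$$h\,h^{(1)}\cdots h^{(e-1)}=f/f^{(e)}\quad\text{on }X_0. \tag{10}$$

Let $\eta\in J$. Its twists $\eta^{(i)}$ are distinct, because $t(\eta^{(i)})=\theta^{q^i}$. Choose $a$ with $\eta^{(a)}\in X_0$, and sum the orders of each side of (10) over the points $\eta^{(a+eN)}$, $N\in\mathbb Z$. The right side telescopes to $0$. The left side gives
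$$\sum_{i\in\mathbb Z}\operatorname{ord}_{\eta^{(i)}}h=\Phi(\eta),$$
because in (1) the term $D-D^{(-1)}$ telescopes and $\bar\Phi$ lies at infinity.

So $\Phi(\eta)=0$ for every $\eta\in J$. This contradicts the linear independence of the $\Phi_j$. ∎

## 5. Conclusion

**Proof of Theorem 2(c).** Let $E$ be the Galois closure of $K/F$, and fix $\eta\in J_E$. Each $\xi\in J$ equals $\eta\circ s_\xi$ for a unique $F$-embedding $s_\xi:K\to E$. By Lemma 4(a),
$$P(\xi,\Phi)=P(\eta,s_\xi^*\Phi).$$
Linear relations among the types $s_\xi^*\Phi$ give multiplicative relations among these numbers, by additivity. Linearly independent types give algebraically independent numbers, by part (b). So the transcendence degree is the rank of the family $(s_\xi^*\Phi)_{\xi\in J}$.

Every point of $J_E$ has the form $\tau\eta$ with $\tau\in\operatorname{Gal}(k^{\rm sep}/k)$, and $(s_\xi^*\Phi)(\tau\eta)=\Phi(\tau\xi)$. The rank in question is therefore that of the matrix $(\Phi(\tau\xi))_{\xi,\tau}$. The columns of this matrix are the conjugates of $\Phi$. ∎

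**Proof of Theorem 1.** For $\eta\in J$, put $\Theta_\eta=\mathbf 1+d\,\Phi_\eta$, with $\Phi_\eta$ as in (3). By (3), Theorem 2(a), additivity and Lemma 4(c),
$$p_K(\xi,\xi_0)^n\sim\tilde\pi\,P(\xi,\Phi_{\xi_0})^d\sim P(\xi,\Theta_{\xi_0}).$$

*The Legendre relations.* The push-forward of $\Theta_{\xi_0}$ to $K^+$ is $m\cdot\mathbf 1$. By Lemma 4(b) and (c), the product of the $p_K(\xi,\xi_0)^n$ over any fibre is $\sim\tilde\pi^m$. Now take $n$-th roots.

*The transcendence degree.* The Galois group acts transitively on $J$ and permutes the fibres. So the conjugates of $\Theta_{\xi_0}$ are exactly the $\Theta_\eta$ with $\eta\in J$.

On $\mathbb Q[J]$, let $A_+$ be averaging over each fibre, and let $A_0$ be averaging over $J$. These are projections of ranks $d$ and $1$, and $A_+A_0=A_0A_+=A_0$. Hence $\mathrm{id}-A_++A_0$ is a projection of rank $n-d+1$. Since
$$\Theta_\eta=n(\mathrm{id}-A_++A_0)\,\eta,$$
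Theorem 2(c) gives transcendence degree $n-d+1$.

*The ideal of relations.* Choose representatives $p_\xi$ of the symbols and a root $\varpi=\tilde\pi^{1/d}$. The Legendre relations say that $(\varpi,(p_\xi))$ is a zero of $d$ polynomials
$$\prod_{\xi|_{K^+}=\xi^+}Y_\xi-c_{\xi^+}Y,\qquad c_{\xi^+}\in\bar k^\times.$$
Let $S$ be the quotient of $\bar k[Y,(Y_\xi)]$ by these polynomials. It is free over $\bar k[Y]$, with basis the monomials in the $Y_\xi$ that are not divisible by the product over any fibre. So $S$ embeds in $S[1/Y]$, which is a Laurent polynomial ring in $1+d(m-1)=1+n-d$ variables.

Thus $S$ is a domain of dimension $1+n-d$. It surjects onto the domain $\bar k[\varpi,(p_\xi)]$, which has the same dimension, so the surjection is an isomorphism. Hence the Legendre relations generate all relations. ∎
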